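\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tO}{\widetilde{\mathrm{O}}}
\newcommand{\tSO}{\widetilde{\mathrm{SO}}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title[Characters of stable orthogonal groups]
{Clifford units and characters of stable orthogonal groups of primitive even lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable orthogonal group of an even lattice $L$ consists of the isometries that act trivially on the discriminant group.
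Its abelianization governs the characters of orthogonal modular forms.
It has been computed for special families of lattices, and for lattices with two hyperbolic planes whose ranks modulo $2$ and $3$ are large.

We compute the abelianization of the group $\tSO^+(L)$ for every primitive even lattice of rank at least $5$ and real Witt index at least $2$.
No hyperbolic plane, root or rank condition is assumed.
In particular, we obtain a necessary and sufficient condition for this group to be perfect.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem about an arithmetic group is to find its characters.
For $\SL_2(\Z)$ there are twelve of them.
Let $L$ be an indefinite even lattice, and let $\tO(L)$ be the group of isometries that act trivially on $L^{\#}/L$.
Let $\tSO^+(L)$ be its intersection with the identity component of the real orthogonal group.
In signature $(2,n-2)$ these are the groups that occur in the moduli of K3 surfaces and in the theory of Borcherds products.
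Their characters are the characters that a modular form of integral weight can have.

For unimodular lattices the problem was treated by C.~T.~C.~Wall \cite{W}.
V.~Gritsenko and K.~Hulek \cite{GH} solved it for the paramodular groups, which correspond to the lattices $2U\oplus\langle-2t\rangle$.
Hermitian modular groups were treated by T.~Dern \cite{D}, and Jacobi groups by F.~Cl\'ery and Gritsenko \cite{CG}.

The most general results that we know of are due to Gritsenko, Hulek and G.~K.~Sankaran \cite{GHS}.
They rest on a theorem of M.~Kneser \cite{K} on generation by reflections.
That theorem assumes that $L$ has real Witt index at least $2$, that it represents $-2$, and that its bilinear form has rank at least $6$ modulo $2$ and at least $5$ modulo $3$.
It is shown in \cite{GHS} that $\tSO^+(L)$ is perfect if these conditions hold and $L$ also contains two hyperbolic planes.
The paramodular case shows that new characters appear when the rank conditions fail.
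To our knowledge, no computation for a general lattice has been given.

In this paper we keep the condition on the Witt index and remove the others.
Let $L$ be an even lattice of rank $n\geq5$ and real Witt index at least $2$.
We assume that $L$ is \textit{primitive}, that is, no prime divides all values of its bilinear form.
Our main results are Theorem \ref{local} and Theorem \ref{global}. They state that
\[
\tSO^+(L)^{\ab}\cong\Big(\prod_pA_p\Big)\Big/\langle\text{class of }-1\rangle ,
\]
where the finite group $A_p$ is given by Table \ref{tab}.
The \textit{type} in the table is the rank of the quadratic form modulo $p$, with a sign when this rank is even.
The other symbols are defined in Section \ref{types} and Definition \ref{defD}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{c|c|c|c}
\text{Type}&p\geq5&p=3&p=2\\ \hline
1&T/T_{\fn}\times(\Z_p/a_2)^{n-2}&T/T_{\fn}\times(\Z_3/a_2)^{n-2}&\text{does not occur}\\
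2^-&T/T_{\fn}&T/T_{\fn}&T/T_{\fn}\\
2^+&(\Z_p/\fn)^\times&(\Z_3/\fn)^\times\times(\Z/3)^{2n-4}&D(N)\\
3&0&\Z/3&\Z/2^{\epsilon}\times(\Z/2)^{n-3}\\
4^+&0&(\Z/3)^2&\Z_2/(4,\fs)\times\Z_2/(4,\fn)\\
4^-&0&0&0\\
5&0&0&\Z/2\\
\geq6&0&0&0
\end{array}
\]
\caption{The local factors $A_p$.}\label{tab}
\end{table}

It follows that $\tSO^+(L)$ is perfect exactly when every $A_p$ vanishes (Corollary \ref{perfect}).
For a lattice with two hyperbolic planes the answer depends on two integers only (Corollary \ref{twoU}).
In general neither the exponent nor the number of generators of the abelianization is bounded.

We state the limits of the result.
The group $D(N)$ has a closed form when $\fn\subset8\Z_2$ and in the further case listed in Lemma \ref{closed}.
In the remaining cases it is given by an explicit presentation in which all variables can be read modulo $32$.
We do not treat the rescaled lattices $L(m)$, whose stable groups are congruence subgroups of $\tO(L)$, nor the full group $\mathrm O(L)$.

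Let us comment on the proofs.
The group $\tSO^+(L)$ is the image of the group $S(L)$ of spin elements in the Clifford order of $L$.
By the congruence subgroup property it suffices to study $S(L\otimes\Z_p)$.
Upper bounds for the abelianization come from relations among units of the form $1+xy$.
The harder task is to show that the characters allowed by these relations exist.
Most of them come from a factorization of the quadratic form modulo a prime power, or from an invariant linear form.
This is not enough for $p=2$.
In type $2^+$ we determine all relations among the units $1+xy$ of the complement of a hyperbolic plane.
In type $4^+$ one character of order $4$ is built from an auxiliary quadratic form over $\F_2$.

This paper is organized as follows.
Section 2 introduces the types and compares Clifford units with the stable orthogonal group.
Section 3 treats $p$-adic lattices that contain a hyperbolic plane, and Section 4 treats the others.
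The final formulas are in Section 5.
Two existence statements are proved in Appendix A, and Appendix B contains examples.

\section{Structure of primitive lattices and notations}

\subsection{Notations}
\begin{itemize}
\item $R$ is $\Z$ or $\Z_p$. A \textit{lattice} is a free $R$-module $L$ of finite rank with a quadratic form $Q:L\to R$ that is nondegenerate on $V=L\otimes\Q$.
We put $B(x,y)=Q(x+y)-Q(x)-Q(y)$, so that $(L,B)$ is even.
The dual lattice for $B$ is $L^{\#}$.
We call $L$ primitive if $B(L,L)$ generates $R$.
\item $U$ is the hyperbolic plane. It has a basis $e,f$ with $Q(e)=Q(f)=0$ and $B(e,f)=1$.
\item $\tO(L)$ is the group of isometries $\sigma$ of $L$ with $(\sigma-1)L^{\#}\subset L$, and $\tSO(L)$ is its subgroup of determinant $1$.
\item $C(L)=C^+(L)\oplus C^-(L)$ is the Clifford algebra, with $x^2=Q(x)$. The anti-automorphism that fixes $L$ is denoted by $*$.
A vector $x$ is \textit{invertible} if $Q(x)\in R^\times$, and then $x^{-1}=x/Q(x)$.
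\item $G(L)$ is the group of $g\in C^+(L)^\times$ with $gVg^{-1}=V$.
We write $g\cdot x=gxg^{-1}$ and $\nu(g)=gg^*\in R^\times$.
The kernel of $\nu$ is $S(L)$.
\item For $R=\Z_p$, we denote by $A(L)$ the quotient of $S(L)$ by the closure of its commutator subgroup. We write it additively.
Every subgroup of finite index in $S(L)$ is open, since $S(L)$ is a compact $p$-adic Lie group.
\end{itemize}

For $x,y,z\in L$ we have $yzy=B(y,z)y-Q(y)z$ and
\begin{gather}
(1+xy)(1+yx)=\nu(x,y):=1+B(x,y)+Q(x)Q(y),\label{norm}\\
(1+xy)z(1+yx)=z+B(x,y)z+B(y,z)x-B(x,z)y+x(yzy)x.\label{action}
\end{gather}
Thus $1+xy\in G(L)$ whenever $\nu(x,y)$ is a unit. In that case we put
\[
x^y=(1+xy)^{-1}x=\frac{x+Q(x)y}{\nu(x,y)},\qquad y^x=y(1+xy)^{-1}=\frac{y+Q(y)x}{\nu(x,y)} .
\]
These are the quasi-inverses of the theory of Jordan pairs \cite{L}. By their definition,
\begin{equation}\label{add}
1+(x+z)y=(1+zy^x)(1+xy),\qquad 1+x(y+z)=(1+xy)(1+x^yz).
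\end{equation}

We also use the following classical facts.
The abelianization of $\SL_2(\Z_p)$ is $\Z_p/12$, through a character $\chi$ that factors through $\SL_2(\Z_p/12)$.
It sends $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $1$ and $-1$ to $6$.
For $p=2$, the character $\chi$ modulo $2$ factors through $\SL_2(\F_2)$.

\subsection{Types}\label{types}
From here to the end of Section 4 we take $R=\Z_p$.
Let $\operatorname{rad}L$ be the sublattice of those $x$ with $Q(x)\in pR$ and $B(x,L)\subset pR$.
The \textit{type} of $L$ is $\rho=\dim_{\F_p}L/\operatorname{rad}L$.
If $\rho$ is even, we write $\rho^+$ when $L/\operatorname{rad}L$ is a sum of hyperbolic planes, and $\rho^-$ otherwise.

Let $L$ be primitive of rank $n\geq5$.
Then $\rho\geq1$, and $\rho\geq2$ if $p=2$.
By Hensel's lemma, $L$ splits off $U$ unless it has type $1$ or $2^-$.
We fix the following data.
\begin{enumerate}
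\item If $\rho$ is even, we choose an orthogonal splitting $L=K\oplus N$ with $K$ unimodular of rank $\rho$. Then $Q(N)\subset pR$.
\item If $\rho=1$, we choose an orthogonal basis $e_1,\dots,e_n$ such that the numbers $a_i=Q(e_i)$ satisfy $a_1\in R^\times$ and $p\mid a_2\mid\cdots\mid a_n$.
We put $K=Re_1\oplus Re_2$ and $N=K^\perp$.
\item In both cases, $\fn$ and $\fs$ are the ideals generated by $Q(N)$ and $B(N,N)$. Note that $2\fn\subset\fs\subset\fn\subset pR$.
\item In types $1$ and $2^-$, let $E=C^+(K)$, which is a commutative quadratic $R$-algebra.
Let $T$ be its group of elements of norm $1$. For an ideal $\mathfrak a\subset R$, put $T_{\mathfrak a}=T\cap(1+\mathfrak aE)$.
\item If $p=2$ and $\rho=3$, we put $\epsilon=2$ when $Q(\operatorname{rad}L)\subset4R$, and $\epsilon=1$ otherwise.
\end{enumerate}

\subsection{Clifford units and the stable orthogonal group}
Versions of the next lemma are known; see \cite{HM} and \cite{M}.
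We give a proof that covers $p=2$ and imprimitive lattices.

\begin{Lem}\label{gen}
Let $L$ be any lattice over $R=\Z_p$. The action on $V$ defines a surjection $G(L)\to\tSO(L)$ with kernel $R^\times$.
The group $G(L)$ is generated by $R^\times$ and the units $1+xy$ with $x,y\in L$.
\end{Lem}

\begin{proof}
Let $g\in G(L)$ and $\xi\in L^{\#}$.
Since $x\xi+\xi x\in R$ for $x\in L$, we have $g\xi-\xi g\in C(L)$.
Hence $g\cdot\xi-\xi\in C(L)\cap V=L$, and $G(L)$ maps to $\tSO(L)$.
An even element that commutes with $V$ is a scalar, so the kernel is $R^\times$.

We claim that each $\sigma\in\tO(L)$ is a product of reflections in invertible vectors and of images of units $1+xy$.
We use induction on the rank.
Choose a primitive vector $\xi\in L^{\#}$ with $Q(\xi)\neq0$, and put $v=\sigma\xi-\xi\in L$.
Then $B(v,\xi)=-Q(v)$.
If $v$ is invertible, the reflection in $v$ sends $\xi$ to $\sigma\xi$.
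In any case, for $w\in L$ with $B(w,\xi)=1$ we have $vw\xi-\xi vw=v+Q(v)w$. Therefore
\begin{equation}\label{witt}
(1+vw)\xi=(\sigma\xi)(1+vw),\qquad \nu(v,w)=B(\sigma\xi,w)+Q(v)Q(w).
\end{equation}
The linear forms $B(\xi,\cdot)$ and $B(\sigma\xi,\cdot)$ are nonzero modulo $p$.
So we can choose $w$ such that $B(\sigma\xi,w)$ is also a unit.
If $v$ is not invertible, $1+vw$ is then a unit that sends $\xi$ to $\sigma\xi$.

We may thus assume that $\sigma\xi=\xi$.
The dual of $L'=L\cap\xi^\perp$ is the orthogonal projection of $L^{\#}$, so $\sigma\in\tO(L')$.
The claim follows by induction.

If $\det\sigma=1$, the number of reflections is even.
Conjugation by an invertible vector permutes the units $1+xy$, so we can collect the reflections in pairs.
A pair is the image of an element $uv=1+u(v-u^{-1})$. This proves both assertions.
\end{proof}

\begin{Rmk}\label{cocycle}
Let $\lambda:L\to R/d$ be a linear form that is invariant under $G(L)$, and let $\xi\in L^{\#}$.
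Then $g\mapsto\lambda(g\cdot\xi-\xi)$ is a homomorphism on $G(L)$.
Indeed, $gh\cdot\xi-\xi=g\cdot(h\cdot\xi-\xi)+(g\cdot\xi-\xi)$.
\end{Rmk}

\section{Lattices with a hyperbolic plane}

In this section $L=U\oplus M$, $S=S(L)$ and $A=A(L)$.

\subsection{Generators}
Each element of $C^+(L)$ is uniquely of the form $a\,ef+eb+cf+d\,fe$, with $a,d\in C^+(M)$ and $b,c\in C^-(M)$.
These elements multiply like the matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, which are the classical Vahlen matrices.
For $x,y\in M$ and $g\in G(M)$, the following elements lie in $S$:
\[
X(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
Y(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad
P(g)=\begin{pmatrix}g&0\\0&g^{*-1}\end{pmatrix}.
\]
The first two act as Eichler transformations. For $z\in M\otimes\Q$ we have
\begin{align*}
X(x)&:\ e\mapsto e,\quad z\mapsto z+B(x,z)e,\quad f\mapsto f-x-Q(x)e,\\
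Y(y)&:\ f\mapsto f,\quad z\mapsto z-B(y,z)f,\quad e\mapsto e+y-Q(y)f.
\end{align*}
Matrix multiplication gives
\begin{gather}
P(g)X(x)P(g)^{-1}=X(gxg^*),\qquad P(g)Y(y)P(g)^{-1}=Y(g^{*-1}yg^{-1}),\label{conj}\\
X(x)Y(y)=Y(y^x)\,P(1+xy)\,X(x^y)\qquad\text{if }\nu(x,y)\in R^\times.\label{XY}
\end{gather}

\begin{Lem}\label{XYP}
The group $S$ is generated by $X(M)$, $Y(M)$ and $P(R^\times)$.
\end{Lem}

\begin{proof}
Let $g\in S$, and write $g\cdot e=ae+bf+z$ with $z\in M$.
We first arrange that $a$ is a unit.
If $Q(M)\subset pR$, this is automatic: apply the ring homomorphism $C(L)\to C(U)/p$ that kills $M$.

Suppose that $M$ has an invertible vector and that $a\in pR$.
Multiplying $g$ by $X(x)$ adds $B(x,z)-bQ(x)$ to $a$.
Assume that this function of $x$ vanishes modulo $p$.
If $b$ is a unit, polarization gives $B(M,M)\subset pR$, and then $Q(M)\subset pR$.
If $b\in pR$, we get $B(g\cdot e,L)\subset pR$.
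Both are impossible, so we can make $a$ a unit.

After multiplying by $Y(-z/a)$ we have $g\cdot e=ae$.
After multiplying by a suitable $X(x)$ we also have $g\cdot f=a^{-1}f$.
Now $g$ commutes with $ef$, so it is a diagonal matrix.
Since it has norm $1$ and preserves $M$, it lies in $P(G(M))$.
We conclude by Lemma \ref{gen} for $M$ and \eqref{XY}.
\end{proof}

Let $M_1\subset M$ be the $R$-span of the vectors $gzg^*-z$ with $g\in G(M)$ and $z\in M$.
By \eqref{conj}, the maps $X,Y:M\to A$ factor through $M/M_1$.
By Lemma \ref{gen}, $M_1$ is spanned by $24M$, which comes from the scalars, and the vectors $(1+xy)z(1+yx)-z$ with $\nu(x,y)\in R^\times$.

\subsection{Type $2^+$}
Assume that $Q(M)\subset pR$. We may take $N=M$. Every $\nu(x,y)$ with $x,y\in M$ is a unit.

\begin{Def}\label{defD}
Consider the abelian group $M/M_1\oplus M/M_1\oplus R^\times$.
Write $x_+$, $y_-$ and $[t]$ for elements of the three summands, and put
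\[
\psi(x,y)=(x-x^y)_++(y-y^x)_- .
\]
The group $D(M)$ is the quotient by the following relations, for all $x,y\in M$ and $t\in R$:
\[
\psi(tx,y)=\psi(x,ty),\qquad \psi(x,tx)=[1+tQ(x)],\qquad \psi(x,y)+\psi(y,x)=[\nu(x,y)].
\]
\end{Def}

The second relation kills $[1+24\fn]$, so $D(M)$ is finite.
If $p=2$ and $\fn\supset4R$, all variables may be read modulo $32$.

\begin{Lem}\label{psi}
There is a homomorphism $\Psi:G(M)\to D(M)$ with $\Psi(t)=[t]$ for $t\in R^\times$ and $\Psi(1+xy)=\psi(x,y)$.
\end{Lem}

The proof is given in Appendix A.

\begin{Thm}\label{twoplus}
If $Q(M)\subset pR$, then $A\cong D(M)$. The class of $-1$ is $[-1]$.
\end{Thm}

\begin{proof}
Send $x_+$, $y_-$ and $[t]$ to the classes of $X(x)$, $Y(y)$ and $P(t)$.
By \eqref{XY}, $\psi(x,y)$ goes to the class of $P(1+xy)$.
So the three relations hold in $A$, and Lemma \ref{XYP} gives a surjection $D(M)\to A$.

By \eqref{conj} and \eqref{XY}, the products $Y(y)P(g)X(x)$ are closed under multiplication, so they exhaust $S$.
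The matrix entries of such a product determine $y$, $g$ and $x$.
Send it to $y_-+\Psi(g)+x_+$.
This map respects \eqref{conj} and \eqref{XY}, which determine the multiplication in $S$.
It is therefore a homomorphism, and it induces the inverse map $A\to D(M)$.
\end{proof}

\begin{Lem}\label{closed}
We have $D(M)\cong\big(M/(24,\fn)M\big)^2\times(R/\fn)^\times$ in each of the following cases:
\begin{enumerate}
\item $p$ is odd;
\item $p=2$ and $\fn\subset8R$;
\item $p=2$, $\fs=\fn=2^kR$, and $2^{-k}B$ has rank at least $4$ on $M/2M$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{action} we always have $24M\subset M_1\subset(24,\fn)M$.
It suffices to show that $\fn M\subset M_1$.
Indeed, we then have $\psi=0$, and the relations say exactly that $[1+\fn]=0$.

The inclusion is clear in (1) and (2).
In (3), $M$ splits off two orthogonal planes $K_i=Rx_i+Ry_i$ such that $B(x_i,y_i)$ generates $\fn$.
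For $g=1+x_iy_i$ and $z\in K_i^\perp$ we have $gzg^*=\nu(g)z$, and $\nu(g)-1$ generates $\fn$.
Since $K_1^\perp+K_2^\perp=M$, the inclusion follows.
\end{proof}

\subsection{Types at least $3$}
Now $M$ contains an invertible vector $u$.
There is a homomorphism
\[
\SL_2(R)\longrightarrow S,\qquad
\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto\begin{pmatrix}a&bu\\cu^{-1}&d\end{pmatrix}.
\]
The image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ conjugates $Y(y)$ to $X(-uyu)$.
In $A$ we obtain
\begin{equation}\label{sl2}
12X(u)=0,\qquad P(t)=\begin{cases}0&\text{if }t\equiv1\bmod 12R,\\6X(u)&\text{if }t\equiv-1\bmod 12R.\end{cases}
\end{equation}
Hence $X:M/M_1\to A$ is surjective by Lemma \ref{XYP}.
The next lemma supplies characters.

\begin{Lem}\label{factor}
Let $d\in\{2,3,4\}$ be a power of $p$.
Suppose that $Q\equiv\ell_1\ell_2$ modulo $d$ on $M$, for linear forms $\ell_i:M\to R/d$.
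Then there is a homomorphism $A\to R/d$ with $X(x)\mapsto\ell_1(x)$.
\end{Lem}

\begin{proof}
The rule $x\mapsto\left(\begin{smallmatrix}0&\ell_1(x)\\\ell_2(x)&0\end{smallmatrix}\right)$ defines a ring homomorphism $C(M)\to\mathrm M_2(R/d)$.
It sends even elements to diagonal matrices and odd elements to antidiagonal matrices.
Write $a_{ij}$ for the entries of the image of $a$. Then
\[
\begin{pmatrix}a&b\\c&a'\end{pmatrix}\longmapsto\begin{pmatrix}a_{11}&b_{12}\\c_{21}&a'_{22}\end{pmatrix}
\]
is a ring homomorphism $C^+(L)\to\mathrm M_2(R/d)$.
It sends the generators of Lemma \ref{XYP} into $\SL_2(R/d)$.
We compose it with $\chi$.
\end{proof}

Suppose for a moment that $M=U'\oplus N$, where $U'$ is a hyperbolic plane with basis $e',f'$ and $N$ is arbitrary.
Let $\alpha,\beta\in A$ be the classes of $X(e')$ and $X(f')$.
The elements $ee'$ and $f'f$ multiply like the two off-diagonal matrix units.
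So $X(Re')$ and $Y(Rf')$ generate a copy of $\SL_2(R)$, and $12\alpha=0$.
For $z\in N$ and $g=1+ze'$ we have $gf'g^*=f'+z-Q(z)e'$.
By symmetry, $X(z)=Q(z)\alpha=Q(z)\beta$ in $A$.
Since $X$ is additive, $A$ is generated by $\alpha$ and $\beta$, and
\begin{equation}\label{ab}
12\alpha=12\beta=B(z,z')\alpha=B(z,z')\beta=Q(z)(\alpha-\beta)=0\qquad(z,z'\in N).
\end{equation}
The class of $-1$ is $6\alpha+6\beta$, by \eqref{sl2} with $u=e'+f'$.

\begin{Lem}\label{four}
If $p=2$ and $L$ has type $4^+$ with $\fn=2R$ and $\fs=4R$, then $S$ has a character of order $4$.
\end{Lem}

This proof is also given in Appendix A.

\begin{Thm}\label{large}
If the type of $L$ is at least $3$, then $A$ is the group in Table \ref{tab}.
\end{Thm}

\begin{proof}
If $p\geq5$, then $M_1=M$ and $A=0$.

For the other primes we use the following observation.
Call $K'\subset M$ an \textit{elliptic plane} if it is unimodular of rank $2$ and anisotropic modulo $p$.
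Then $C^+(K')$ is the unramified quadratic extension of $R$.
Its units act by $gkg^*=g^2k$ on $K'$, and by $gzg^*=\nu(g)z$ on the orthogonal complement.
Some $g^2-1$ is a unit, so $K'\subset M_1$.

\smallskip
\textit{The prime $3$.}
We have $3M\subset M_1$.
For $z\in\operatorname{rad}M$ and $g=1+zu$, equation \eqref{action} gives $gug^*\equiv u+2Q(u)z$ modulo $3M$.
So $A$ is a quotient of $M/\operatorname{rad}M$, which has dimension $\rho-2$.
In types $3$ and $4^+$, the form $Q$ on $M$ is congruent to $\pm x_1^2$ or to $x_1x_2$ modulo $3$.
By Lemma \ref{factor}, every coordinate gives a character, and $A\cong M/\operatorname{rad}M$.
In type $4^-$ and for $\rho\geq5$, every anisotropic vector of $M/\operatorname{rad}M$ lies in an anisotropic plane.
These planes span the space and lift to elliptic planes, so $A=0$.

\smallskip
\textit{The prime $2$.} There are three cases.

(1) Suppose that $\rho=3$. Then $B(M,M)\subset2R$, and $M_0=\operatorname{rad}M$ has index $2$ in $M$.
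For $z\in M_0$, apply \eqref{sl2} to $u$ and to $u+z$.
This gives $2X(u)=P(-1)=2X(u+z)$ in $A$.
Write $M=Ru\oplus Z$ as a module, with $Z\subset M_0$.
Then $A$ is a quotient of
\[
M/2M_0\cong\Z/4\times Z/2Z .
\]
If $\epsilon=1$, there is $z\in M_0$ with $Q(z)\equiv2$ modulo $4$.
Then $z-z^z\in2Rz$, and $uzu\in M_0$.
So \eqref{XY} with $x=y=z$ shows that $P(1+Q(z))=0$ in $A$.
By \eqref{sl2} this means that $2X(u)=0$.
Thus $A$ is a quotient of $\Z/2^\epsilon\times(\Z/2)^{n-3}$ for both values of $\epsilon$.

For $z\in Z$ we have $Q(tu+z)\equiv t\,(tQ(u)+B(u,z))$ modulo $2^\epsilon$.
Lemma \ref{factor} gives the character $X(tu+z)\mapsto t$ modulo $2^\epsilon$.
Next, the space $L/\operatorname{rad}L$ has the basis $e,f,u$.
Its anisotropic vectors outside the radical of $B$ are $e+f$, $e+u$ and $f+u$.
Together with $0$ they form an invariant plane.
So the linear form $\lambda:L\to\F_2$ with this kernel is invariant, and $\lambda(e)=1$.
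For every $\xi\in M^{\#}$, Remark \ref{cocycle} gives the character $X(x)\mapsto B(x,\xi)$ modulo $2$.
These characters show that the upper bound is attained.

(2) Suppose that the type is $4^+$.
By \eqref{ab}, $A$ is a quotient of $R/(4,\fs)\times R/(4,\fn)$.
On $M$ we have $Q\equiv x_1x_2$ modulo $\fn$, so $A$ maps onto $(R/(4,\fn))^2$ by Lemma \ref{factor}.
The two bounds agree unless $\fn=2R$ and $\fs=4R$.
In that case they are $\Z/4\times\Z/2$ and $(\Z/2)^2$, and Lemma \ref{four} excludes the second.

(3) Suppose that the type is $4^-$ or that $\rho\geq5$.
Then $M=K'\oplus M'$ with an elliptic plane $K'$.
Indeed, this is clear in type $4^-$.
Otherwise $M$ contains $U'\oplus Rz$ with $z$ invertible, and $e'+z$ and $f'+z$ span an elliptic plane.
The norm of $C^+(K')$ is surjective on units, so $K'+2M'\subset M_1$.
Let $z\in M'$ with $Q(z)$ even, let $k,k'\in K'$ with $B(k,k')=1$, and put $g=1+zk'$. Then
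\[
gkg^*=k+z-Q(z)\,k'kk',
\]
so $z\in M_1$. In type $4^-$ this already gives $A=0$.

If $\rho\geq6$, then $M'$ contains a unimodular plane.
This plane is elliptic or is spanned by isotropic vectors, so it lies in $M_1$.
It contains an invertible vector $k''$.
For $z\in M'$ orthogonal to the plane, one of $Q(z)$ and $Q(z+k'')$ is even.
Hence $M_1=M$ and $A=0$.

If $\rho=5$, the vectors with $Q(z)$ even have index $2$ in $M'$, so $|A|\leq2$.
The group $S$ acts on the quotient of $L/2L$ by the radical of $B$.
This gives a homomorphism $S\to\mathrm{Sp}_4(\F_2)\cong\mathfrak S_6$.
For an invertible $z\in M'$, the element $X(z)$ acts as a transvection.
The transvections are conjugate and generate $\mathrm{Sp}_4(\F_2)$, so they are odd permutations.
Hence $A\cong\Z/2$.
\end{proof}

\section{Lattices without a hyperbolic plane}

In this section $L=K\oplus N$ has type $1$ or $2^-$, and again $S=S(L)$ and $A=A(L)$.
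Every vector of $L$ is invertible or lies in $\operatorname{rad}L$.
We write $a\mapsto\bar a$ for the conjugation of $E$.
In type $2^-$, the ring $E$ is the unramified quadratic extension of $R$.
In type $1$, we have $E=R[\delta]$ with $\delta=e_1e_2$ and $\delta^2=-a_1a_2$.

\subsection{Reduction to quaternion orders}
Fix an invertible vector $u\in K$, with $u=e_1$ in type $1$. Then $K=Eu$.
For a nonzero $x\in N$, put
\[
j=ux,\qquad c=j^2=-Q(u)Q(x)\in\fn,\qquad \mathcal O_x=E\oplus Ej .
\]
We have $ja=\bar aj$ for $a\in E$.
A unit of $\mathcal O_x$ has the form $a(1+kx)$ with $a\in E^\times$ and $k\in K$, so it lies in $G(L)$.
Put $\mathcal O_x^1=\mathcal O_x^\times\cap S$.
Since $1+pR\subset\nu(E^\times)$, we have $\mathcal O_x^\times=E^\times\mathcal O_x^1$.

\begin{Lem}\label{quat}
The group $G(L)$ is generated by $R^\times$ and the elements $uv$ with $v$ invertible.
The group $S$ is generated by the subgroups $\mathcal O_x^1$.
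\end{Lem}

\begin{proof}
A unit $1+yz$ with $y$ invertible is the product of the invertible vectors $y$ and $y^{-1}+z$.
The case where $z$ is invertible is similar.
If $y,z\in\operatorname{rad}L$, then $1+yz=(1+(y-u)z^u)(1+uz)$ by \eqref{add}, and $y-u$ is invertible.
A product $vv'$ of invertible vectors is a scalar multiple of $(uv)^{-1}uv'$.
So the first assertion follows from Lemma \ref{gen}.

Each $uv$ lies in some $\mathcal O_x^\times$.
The subgroup $S'$ generated by the groups $\mathcal O_x^1$ contains $T$ and is normalized by $E^\times$.
Hence $G(L)=E^\times S'$ and $S=S'$.
\end{proof}

\begin{Lem}\label{comm}
\begin{enumerate}
\item Let $g=a+bj\in\mathcal O_x^1$. In type $1$, assume that $b\in\delta E$. Then the class of $g$ lies in the image of $T$ in $A$.
\item The image of $T_{\fn}$ in $A$ is trivial.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $t\in E^\times$ and $z\in E$. Put $\tau=t/\bar t$ and $m=cz\bar z$. Then
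\[
\gamma(\tau,z):=(1+zj)\,t\,(1+zj)^{-1}t^{-1}=\frac{1-\bar\tau m+(1-\tau)zj}{1-m}.
\]
Since $1+zj\in\mathcal O_x^1E^\times$, this is the commutator of an element of $S$ with $t$.
In particular it vanishes in $A$ if $t\in T$.

(1) In type $2^-$, take $t\in T$ of order $p+1$. Then $1-\tau=1-t^2$ is a unit.
In type $1$, take $t=(1+\delta)/(1-\delta)$. Then $(1-\tau)E=\delta E$.
The map $z\mapsto z/(1-\bar\tau cz\bar z)$ is onto $E$, because $z=w(1-\bar\tau cz\bar z)$ can be solved by iteration for each $w\in E$.
So we can choose $z$ such that the ratio of the two coefficients of $\gamma(\tau,z)$ is $b/a$.
Then $g\in T\gamma(\tau,z)$.

(2) We need a $\tau$ with $\tau-\bar\tau\notin pE$ such that all $\gamma(\tau,z)$ and $\gamma(\bar\tau,z)$ vanish in $A$.
In type $1$, the choice made in (1) works.
In type $2^-$, the group $A$ is generated by $T$, by (1) and Lemma \ref{quat}.
So $E^\times$ acts trivially on $A$, and $\gamma(\tau,z)$ vanishes for all $t\in E^\times$.
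By Hilbert's Theorem 90 we can take $\tau$ of order $p+1$.

Put $\theta(m)=(1-\bar\tau m)/(1-\tau m)\in T$. Substitution gives
\[
\gamma(\tau,z)=\theta(m)\,\gamma\big(\bar\tau,-\tau z/\theta(m)\big),\qquad
\theta(m)-\theta(m')=\frac{(\tau-\bar\tau)(m-m')}{(1-\tau m)(1-\tau m')}.
\]
By the first identity, $\theta(cz\bar z)$ vanishes in $A$ for every $z\in E$.
Choose $x$ such that $c$ generates $\fn$.
By the second identity, $\theta(c)\in T_{\fn}\setminus T_{p\fn}$.
If $p=2$, then $3$ is a norm from $E$, and $\theta(3c)/\theta(c)\in T_{2\fn}\setminus T_{4\fn}$.

For $k\geq1$, the group $T_{p^k}/T_{p^{k+1}}$ embeds in the trace zero part of $E/pE$, which has order $p$.
If $p^k\neq2$, the $p$-th power map sends $T_{p^k}\setminus T_{p^{k+1}}$ into $T_{p^{k+1}}\setminus T_{p^{k+2}}$.
Hence the elements above generate $T_{\fn}$ topologically.
\end{proof}

\subsection{The abelianization}

\begin{Thm}\label{aniso}
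In type $2^-$ we have $A\cong T/T_{\fn}$. In type $1$ we have $A\cong T/T_{\fn}\times N/a_2N$.
\end{Thm}

\begin{proof}
The ring homomorphism $C(L)\to C(K)/\fn$ that kills $N$ gives a homomorphism $\phi:A\to(E/\fn E)^\times$.
By Lemma \ref{comm}(2), it identifies the image of $T$ in $A$ with $T/T_{\fn}$.
In type $2^-$ this image is all of $A$, and the proof is complete.

Suppose that the type is $1$.
Since $p$ is odd, elements of norm $1$ in $E/\fn E$ lift to $T$.
So $\phi$ is a retraction of $A$ onto $T/T_{\fn}$.

A reflection in an invertible vector changes the sign of the linear form $B(\cdot,u)$ modulo $a_2$.
By Lemma \ref{quat}, this form is invariant under $G(L)$.
Remark \ref{cocycle}, applied to all $\xi\in N^{\#}$, gives a homomorphism
\[
\mu:G(L)\longrightarrow\operatorname{Hom}(N^{\#},R/a_2)=N/a_2N
\]
that is trivial on $E^\times$.
For $k\in K$ and $x\in N$ we have $(1+kx)\cdot\xi-\xi=B(x,\xi)(k-Q(k)x)/\nu(k,x)$. Hence
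\begin{equation}\label{mu}
\mu(1+kx)=B(k,u)\,x .
\end{equation}
So $\mu$ is surjective on $S$.
It remains to show that its kernel in $A$ is the image of $T$.

The ring $C^+(L)$ is local with residue field $\F_p$.
Therefore $G(L)=R^\times S$, and $S$ is the product of $\{\pm1\}$ and a pro-$p$ group.
Conjugation by $u$ sends $uv$ to $vu=(uv)^*$.
By Lemma \ref{quat}, it acts on $A$ as multiplication by $-1$.
It follows that an element of $S$ that commutes with $u$ has the same class as $1$ or $-1$.

Let $g\in S$ with $\mu(g)=0$. Put $\xi=u/2a_1$ and $v=g\cdot\xi-\xi$.
Then $B(v,u)\in pR$, so $v\in\operatorname{rad}L$ and $1+vu$ is a unit.
By \eqref{witt}, the element $(1+vu)^{-1}g$ commutes with $u$.
Hence $g$ has the same class as an element $a+bj\in\mathcal O_x^1$, where we may take $x$ primitive in $N$.
Write $b/a=r+r'\delta$ with $r,r'\in R$.
By \eqref{mu}, the condition $\mu(g)=0$ means that $r\in a_2R$.
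Thus $b\in\delta E$, and Lemma \ref{comm}(1) applies.
\end{proof}

\section{Passage to lattices over $\Z$ and final formulas}

\begin{Thm}\label{local}
Let $L$ be a primitive lattice of rank $n\geq5$ over $\Z_p$.
Then $A(L)$ is the group in Table \ref{tab}. The class of $-1$ is
\begin{enumerate}
\item the image of $-1\in T$ in types $1$ and $2^-$;
\item $[-1]$ in type $2^+$;
\item $2\in\Z/4$ if $p=2$, $\rho=3$ and $\epsilon=2$;
\item $2\alpha+2\beta\in(\Z/4)\alpha\oplus(\Z/4)\beta$ if $p=2$, the type is $4^+$ and $\fn\subset4\Z_2$;
\item zero in all other cases.
\end{enumerate}
\end{Thm}

\begin{proof}
Combine Theorems \ref{twoplus}, \ref{large} and \ref{aniso} with Lemma \ref{closed}.
For $\rho\geq3$, the class of $-1=P(-1)$ is given by \eqref{sl2} and \eqref{ab}.
\end{proof}

We use the following results.
Let $\mathbf G$ be a simply connected, absolutely almost simple group over $\Q$ that is $\Q$-isotropic and has real rank at least $2$.
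Then $\mathbf G(\Q)$ is dense in the finite adelic points, and arithmetic subgroups of $\mathbf G(\Q)$ are finitely generated \cite{PlR}.
Moreover, every arithmetic subgroup is a congruence subgroup.
Indeed, the congruence kernel is central \cite{R1,R2}, and the metaplectic kernel is trivial \cite{PR}.

\begin{Thm}\label{global}
Let $L$ be a primitive even lattice over $\Z$ of rank $n\geq5$ and real Witt index at least $2$.
Put $A_p=A(L\otimes\Z_p)$. Then
\[
S(L)^{\ab}\cong\prod_pA_p,\qquad
\tSO^+(L)^{\ab}\cong\Big(\prod_pA_p\Big)\Big/\langle\text{\rm class of }-1\rangle .
\]
\end{Thm}

\begin{proof}
By Meyer's theorem $V$ is isotropic, so the results above apply to $\mathrm{Spin}(V)$.
They show that the profinite completion of $S(L)$ is $\prod_pS(L\otimes\Z_p)$.
Hence the finitely generated abelian group $S(L)^{\ab}$ has profinite completion $\prod_pA_p$.
This product is finite, because $\rho=n$ for almost all $p$.
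The first formula follows.

Let $\sigma\in\tSO(L)$.
Lift it to an element $g$ of the even Clifford group of $V$, and scale $g$ so that it is a primitive vector of $C^+(L)$.
By Lemma \ref{gen}, $g$ is a unit at every prime.
So $g\in G(L)$ and $\nu(g)=\pm1$.
The sign is positive exactly when $\sigma$ lies in the identity component of the real orthogonal group.
Thus $\tSO^+(L)=S(L)/\{\pm1\}$, which gives the second formula.
\end{proof}

\begin{Cor}\label{perfect}
For $L$ as in Theorem \ref{global}, the group $\tSO^+(L)$ is perfect if and only if the following three conditions hold:
\begin{enumerate}
\item the type at $2$ is $4^-$ or at least $6$;
\item the type at $3$ is $4^-$ or at least $5$;
\item the type at every $p\geq5$ is at least $3$.
\end{enumerate}
\end{Cor}

\begin{proof}
For $p=2$, the group $D(N)$ maps onto $(N/2N)^2$, since $M_1\subset2N$ and $\psi$ vanishes modulo $2$.
So by Table \ref{tab} the three conditions say that every $A_p$ vanishes.
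A nonzero $A_p$ has order at least $3$, except in type $5$ at $p=2$, where the class of $-1$ is zero.
Hence a nonzero $A_p$ is never generated by the class of $-1$.
\end{proof}

In signature $(2,n-2)$, let $\tO^+(L)$ be the subgroup of $\tO(L)$ that preserves the orientation of positive definite planes.

\begin{Cor}\label{twoU}
Let $L=2U\oplus N$ with $N\neq0$ an even lattice.
Let $t$ and $s$ be the greatest common divisors of $Q(N)$ and $B(N,N)$. Then
\[
S(L)^{\ab}\cong\Z/\gcd(s,12)\times\Z/\gcd(t,12).
\]
If $N$ is negative definite, then $\tO^+(L)^{\ab}\cong\Z/2\times\Z/\gcd(s,12)$.
\end{Cor}

\begin{proof}
The type at $3$ is $4^+$ if $3\mid t$, and it is at least $5$ otherwise.
The type at $2$ is $4^+$ if $t$ is even, it is $5$ if $t$ is odd and $s$ is even, and it is at least $6$ if $s$ is odd.
This gives the first formula.
Comparing orders, we see that \eqref{ab} is a presentation of $S(L)^{\ab}$.

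The group $\tO^+(L)$ is the semidirect product of $\tSO^+(L)$ and the reflection in $e'-f'$.
This reflection exchanges $\alpha$ and $\beta$.
Setting $\alpha=\beta$ kills the class $6\alpha+6\beta$ of $-1$ and leaves $\Z/\gcd(s,12)$.
\end{proof}

\appendix

\section{The proofs of Lemmas \ref{psi} and \ref{four}}

\subsection{The proof of Lemma \ref{psi}}
The relations below are analogous to those among the Dennis--Stein symbols in $K_2$ (cf.\ \cite{DS}).
Let $\Gamma\subset G(M)\times D(M)$ be the subgroup generated by the \textit{scalars} $\tilde t=(t,[t])$ and the elements
\[
b(x,y)=(1+xy,\ \psi(x,y)).
\]
By Lemma \ref{gen}, $\Gamma$ maps onto $G(M)$. We have to show that this map is injective.

Expand $X(z)X(x)Y(y)=X(x+z)Y(y)$ on both sides by \eqref{conj} and \eqref{XY}.
Since a product $Y(\cdot)P(\cdot)X(\cdot)$ determines its three factors, we obtain
\[
y^{x+z}=(y^x)^z,\qquad (x+z)^y\equiv x^y+z^{(y^x)}\pmod{M_1}.
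\]
Hence $\psi(x+z,y)=\psi(z,y^x)+\psi(x,y)$.
The same identities, with the roles of the two variables exchanged, give $\psi(x,y+z)=\psi(x,y)+\psi(x^y,z)$.
Conjugating \eqref{XY} by $P(h)$ shows that $\psi(hxh^*,h^{*-1}yh^{-1})=\psi(x,y)$.
Together with \eqref{norm}, \eqref{add} and Definition \ref{defD}, this gives the following relations in $\Gamma$:
\begin{enumerate}
\item[(a)] $b(x+z,y)=b(z,y^x)\,b(x,y)$;
\item[(b)] $b(x,y+z)=b(x,y)\,b(x^y,z)$;
\item[(c)] $\gamma\, b(x,y)\,\gamma^{-1}=b(hxh^*,h^{*-1}yh^{-1})$ if $\gamma\in\Gamma$ has image $h$ in $G(M)$;
\item[(d)] $b(tx,y)=b(x,ty)$ for $t\in R$;
\item[(e)] $b(x,tx)$ and $b(x,y)\,b(y,x)$ are scalars.
\end{enumerate}

For a submodule $M'\subset M$ spanned by part of a basis, let $\Gamma(M')$ be generated by the scalars and the $b(x,y)$ with $x,y\in M'$.
We show by induction that $\Gamma(M')$ injects into $G(M)$.
This is clear for $M'=0$.
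Let $w$ be a further basis vector, and put
\[
\Sigma=\{\gamma\,b(v,w):\ \gamma\in\Gamma(M'),\ v\in M'\}.
\]

\textit{Step 1.} For $v,y\in M'$ and $t\in R$, relations (b) and (d) give
\begin{equation}\label{step}
b(v,y+tw)=b(v,y)\,b(tv^y,w)\in\Sigma .
\end{equation}
By \eqref{action}, the maps $z\mapsto hzh^*$ and $z\mapsto h^{*-1}zh^{-1}$ attached to $\gamma\in\Gamma(M')$ preserve $M'$ and $M'+Rw$.
So (c) and \eqref{step} show that $\Sigma\,\Gamma(M')\subset\Sigma$.

\textit{Step 2.} Let $v_1,v_2\in M'$.
We have $w^{v_2}=y+tw$ with $y\in M'$ and $t\in R^\times$.
Put $z=(v_1/t)^{-y}\in M'$, so that $tz^y=v_1$.
By (a) and \eqref{step},
\[
b(v_2+z,w)=b(z,y+tw)\,b(v_2,w)=b(z,y)\,b(v_1,w)\,b(v_2,w).
\]
Hence $b(v_1,w)\,b(v_2,w)\in\Sigma$.
Also $b(v,w)^{-1}=b(-v,w^v)\in\Sigma$, by (a) and \eqref{step}.
With Step 1, this shows that $\Sigma$ is a subgroup.

\textit{Step 3.} Let $v\in M'$ and $t\in R$.
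By (a) we have $b(tw+v,w)=b(v,w^{tw})\,b(tw,w)$.
This lies in $\Sigma$, since $w^{tw}\in Rw$ and $b(tw,w)$ is a scalar.
By (d) and (e), it follows that $b(tw,y)\in\Sigma$ for all $y\in M'+Rw$.
Then $b(v+tw,y)=b(tw,y^v)\,b(v,y)\in\Sigma$.
Thus $\Sigma=\Gamma(M'+Rw)$.

\textit{Step 4.} Suppose that $\gamma\,b(v,w)$ maps to $1$ in $G(M)$.
Then $1+vw\in C(M')$.
Since $C(M'+Rw)=C(M')\oplus C(M')w$, we have $v=0$.
So $b(v,w)=1$, and $\gamma=1$ by induction. \qed

\subsection{The proof of Lemma \ref{four}}
Write $L=K\oplus N$ with $K=U\oplus U'$.
We use the standard isomorphism $C^+(K)\cong\mathrm M_2(R)^2$.
Under it, $*$ is the adjugate on each factor, $S(K)=\SL_2(R)^2$, and $K$ is $\mathrm M_2(R)$ with the action by left and right multiplication.

Since $\fs=4R$, the function $Q/2$ is additive modulo $2$ on $N$.
So $Q\equiv2\ell^2$ modulo $4$ on $N$, for a linear form $\ell$.
Let $\zeta$ be a vector orthogonal to $K$ with $Q(\zeta)=2$.
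The rule $z\mapsto\ell(z)\zeta$ on $N$ defines a ring homomorphism
\[
C(L)\longrightarrow C(K\oplus R\zeta)/(4,2\zeta).
\]
Let $W=K/2K$.
Let $\mathfrak g$ be the set of $\eta=(\eta_1,\eta_2)\in\mathrm M_2(\F_2)^2$ with $\tr\eta_1=\tr\eta_2$, and call this common value $\tr\eta$.
For $v,v'\in W$ we have $vv'\in\mathfrak g$ and $\tr(vv')=B(v,v')$.
In the quotient ring, put
\[
H=\{1+2\eta+v\zeta:\ \eta\in\mathfrak g,\ v\in W,\ \tr\eta=Q(v)\}.
\]
This is a group, with the law $(\eta,v)(\eta',v')=(\eta+\eta'+vv',v+v')$.
It is normalized by $S_0=\SL_2(\Z/4)^2$.
By Lemma \ref{XYP}, the image of $S$ lies in $S_0H$. This image contains $S_0$.

Let $\omega\in\SL_2(\F_2)$ have order $3$, and put $\lambda(\eta)=\tr(\omega\eta_1)+\tr(\omega\eta_2)$.
Since $\lambda(1)=0$, the bilinear form $\lambda(vv')$ on $W$ is alternating.
It is invariant under the normal subgroup $\Omega=\langle\omega\rangle\times\langle\omega\rangle$ of $\SL_2(\F_2)^2$.
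There are $16$ quadratic forms with this polar form, so the $3$-group $\Omega$ fixes one of them, say $\kappa$.
The form $\kappa$ is unique, because $\Omega$ fixes no nonzero linear form on $W$.
The function
\[
\vartheta(\eta,v)=\lambda(\eta)+\kappa(v)
\]
is a homomorphism $H\to\F_2$.

Since $\omega^2=\omega+1$, conjugation by an element of $S_0$ replaces $\lambda$ by $\lambda$ or by $\lambda+\tr$.
By uniqueness, it replaces $\kappa$ by $\kappa$ or by $\kappa+Q$, respectively.
On $H$ we have $\tr\eta+Q(v)=0$, so $\vartheta$ is invariant under $S_0$.

Finally, $\chi(1+2\eta_1)=2\tr(\omega\eta_1)$ for every $\eta_1\in\mathrm M_2(\F_2)$ of trace zero.
Indeed, both sides are additive, and both equal $2$ on the three nonzero nilpotent matrices, which span the space.
So the character $\chi(g_1)+\chi(g_2)$ of $S_0$ agrees with $2\vartheta$ on $S_0\cap H$.
Therefore
\[
(g_1,g_2)\,h\longmapsto\chi(g_1)+\chi(g_2)+2\vartheta(h)
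\]
is a well-defined homomorphism $S_0H\to\Z/4$. It is surjective on $S_0$. \qed

\section{Examples}

\subsection{Two known cases}
Let $L=2U\oplus\langle-2t\rangle$. Then $S(L)$ is the paramodular group of level $t$, and $s=2t$.
Corollary \ref{twoU} gives $\Z/\gcd(2t,12)\times\Z/\gcd(t,12)$, in agreement with \cite{GH}.

Theorem \ref{twoplus} holds in every rank. Let $p=2$ and $M=Rw$ with $Q(w)=2$.
Then $S$ is the subgroup $\Gamma_0(2)$ of $\SL_2(\Z_2)$, and $M_1=8M$.
The first relation in Definition \ref{defD} gives $4(w_+-w_-)=0$. The second gives
\[
[1+2t]=\frac{2t\,w_++2t^2\,w_-}{1+2t}.
\]
So $D(M)\cong\Z/8\times\Z/4$.
Its characters are generated by the $2$-parts of the characters of $\eta(2z)/\eta(z)$ and $\eta(z)^2$, where $\eta$ is the Dedekind eta function.

\subsection{Lattices without two hyperbolic planes}
Let $L=U\oplus U(2)\oplus E_8(-2)$ be the period lattice of Enriques surfaces.
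It is unimodular at odd primes.
At $2$ it has type $2^+$, and Lemma \ref{closed}(3) applies with $\fn=2\Z_2$. Hence
\[
\tSO^+(L)^{\ab}\cong(\Z/2)^{20}.
\]

Let $p\equiv5$ modulo $6$ be prime, let $k\geq1$, and let $L=A_2(-1)\oplus U(p^k)\oplus U(p^k)$.
The types at $2$, $3$ and $p$ are $6^-$, $5$ and $2^-$.
Only $A_p$ is nonzero, and it is cyclic of order $(p+1)p^{k-1}$.
So $\tSO^+(L)^{\ab}$ is cyclic of order $(p+1)p^{k-1}/2$.

\end{document}
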